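\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Bott}{Bott}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\rank}{rank}

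\begin{document}

\title{A direct proof of the equivariant index formula\\ for almost-CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fitzpatrick computed the equivariant index of the Dirac symbol of a compact
almost-CR manifold with a transverse action of a compact Lie group. His proof
starts from the Berline--Paradan--Vergne index theorem. We prove his formula,
near every element of the group, without using that theorem or any other
cohomological index formula. On a vector space, the Cartan differential is a
square root of the infinitesimal action, and one transgression then connects the
index to an integral of the Chern character. An embedding reduces the general
case to this one.
\end{abstract}

\section{Introduction}

Let a compact Lie group $H$ act on a compact manifold $M$ and preserve a
sub-bundle $E\subset TM$. Assume that the action is \emph{transverse} to $E$: no
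non-zero covector in the annihilator $E^0$ vanishes on the tangent space to the
orbit. Let $\theta_0$ be the restriction to $E^0$ of the canonical 1-form of
$T^*M$. Integration over the fibres of $q:E^0\to M$ produces a form on $M$ whose
coefficients are generalized functions of $X\in\h$,
\begin{equation}\label{J}
\J(E,X)=(2\pi i)^{-\rank E^0}\,q_*e^{iD\theta_0(X)}.
\end{equation}
This is the normalization of \cite[Definition 4.1]{F}.

An equivariant elliptic symbol $\sigma_E$ on $E^*$ pulls back to a transversally
elliptic symbol $\sigma$ on $T^*M$, whose index is a generalized function on $H$
\cite{AT}. The main example comes from an invariant almost-CR structure
$E\otimes\C=E_{1,0}\oplus E_{0,1}$, with $\sigma_E$ given by Clifford
multiplication on $\bigwedge E^{0,1}$, where $E^{0,1}=(E_{0,1})^*$. For $h\in H$,
the suffix $(h)$ denotes the fixed points of $h$, and $\N=\N_E\oplus\N_0$ is the
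normal bundle of $M(h)$, split according to $TM\cong E\oplus E^0$.

\begin{theorem*}[Fitzpatrick \cite{F}]
Let $\sigma$ be the symbol of an invariant almost-CR structure on $E$, let $\V$
be an equivariant Hermitian bundle on $M$, and let $h\in H$. As generalized
functions of $Y$ near $0$ in $\h(h)$,
\begin{multline}\label{CR}
\ind^H(\sigma\otimes\Id_\V)(he^Y)\\
=\int_{M(h)}(2\pi i)^{-\rank E(h)/2}\,
\frac{\Td(E(h),Y)}{D^\C_h(\N_E,Y)}\,
\frac{\hat A^2(E^0(h),Y)}{D_h(\N_0,Y)}\,\J(E(h),Y)\Ch_h(\V,Y).
\end{multline}
\end{theorem*}

Signs and orientations are fixed in Sections \ref{s2}, \ref{s3} and \ref{s52}.
We also prove the formula of \cite{F} for an arbitrary $\sigma_E$
(Theorem \ref{general}).

The contact case of \eqref{CR} appeared in \cite{F0}. In \cite{F} the theorem is
deduced from the general index formula of Berline and Vergne \cite{BV}, in the
version of Paradan and Vergne \cite{PV2}, by pushing Paradan's form forward to
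$M$. Most of the work lies in that general formula. Its proof in \cite{PV2} glues
the germs of a cohomological index, verifies multiplicativity and a free action
property in cohomology with generalized coefficients, computes model examples,
and appeals to a uniqueness theorem based on Atiyah's analysis of the $K$-theory
of transversally elliptic symbols.

We replace all of this, and the push-forward of Paradan's form, by the calculation
in Section \ref{s4}. On a linear representation of $H$, the index is the trace of
the group action on a difference of two pseudodifferential idempotents. We adjoin
Clifford variables whose relations depend on $Y$, so that the action of $Y$
acquires an odd square root. The Chern--Weil transgression then trades the action
of $e^Y$ for the exponential of a curvature, and only the leading semiclassical
term of the result is needed. All $h$ are treated at once, and there is no
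reduction to a torus.

We take as known the basic calculus of pseudodifferential operators on $\R^n$, the
standard properties of the Chern character listed in Section \ref{s3}, and the
invariance of the analytic index under embeddings, stated in Section \ref{s51}.
The earlier proof rests on these too.

Several ideas are borrowed. Embedding in a representation is the method of Atiyah
and Singer. The closest precedent for Section \ref{s4} is the proof by Elliott,
Natsume and Nest \cite{ENN} of the non-equivariant elliptic index formula on
$\R^n$ as a classical limit; see also \cite{Ka} for the use of odd variables in
deformation quantization. The transgression is Quillen's \cite{Q}. Letting an odd
operator depend on $Y$ goes back to Bismut's work on the elliptic case \cite{Bi}.
The limits of cut-off oscillatory integrals, and Lemma \ref{stokes}, come from
De Concini, Procesi and Vergne \cite{DPV}, who follow Witten. What we have not
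found in the literature is the use of the $Y$-dependent Clifford algebra and its
renormalized trace to compute a transversally elliptic index.

\section{Transverse group actions}\label{s2}

On an $H$-manifold $N$ we put $X_N=\frac{d}{du}\big|_{u=0}\exp(-uX)$ and
$D=d-\iota(X_N)$. The moment map $f_\lambda:N\to\h^*$ of an invariant real 1-form
$\lambda$ is defined by $D\lambda(X)=d\lambda+\br{f_\lambda,X}$. As in \cite{PV2},
the canonical 1-form of a cotangent bundle is $\theta=-\sum\xi_j\,dx^j$, and
$d\theta=\sum dx^j\wedge d\xi_j$ defines the orientation. All metrics, splittings,
connections and cutoff functions are chosen invariant. Equivariant forms on $N(h)$
are taken with respect to the centralizer $H(h)$. Except for $\J$, they are smooth
in $Y$ near $0\in\h(h)$.

At a point of $N(h)$ the vector $f_\lambda$ is fixed by $h$, so
\begin{equation}\label{fixed}
\big|f_\lambda|_{\h(h)}\big|=|f_\lambda|\qquad\text{on }N(h).
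\end{equation}
Since $M$ is compact, transversality says that for some $c>0$
\begin{equation}\label{trans}
|f_{\theta_0}(\zeta)|\ge c|\zeta|,\qquad \zeta\in E^0.
\end{equation}
Hence $e^{iD\theta_0(Y)}$, integrated against a test function of $Y$, decreases
rapidly with its derivatives along the fibres of $E^0(h)$. So \eqref{J} defines
$\J(E(h),Y)$ on $M(h)$. By Stokes' theorem, the integral of its product with a
$D$-exact form is zero.

Split $T^*M=E^0\oplus E^*$ and let $s:E^*\to M$ be the projection. We match local
orientations of $M(h)$, $E^0(h)$ and $E^*(h)$ so that
\begin{equation}\label{orient}
\int_{M(h)}q_*\alpha\wedge s_*\beta=\int_{T^*M(h)}\alpha\wedge\beta
\end{equation}
for even forms $\alpha$ on $E^0(h)$ and $\beta$ on $E^*(h)$. No global orientation
is then needed. Ranks are taken on each component of $M(h)$ separately.

If $\Theta$ is an invariant generalized function on $H$, then $\Theta(he^Y)$ is
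defined by pull-back under $(g,Y)\mapsto ghe^Yg^{-1}$. This map is a submersion for
small $Y$, so $\Theta(he^Y)$ depends continuously on $\Theta$. Limits of functions
of $Y$ are understood after pairing with a test function.

\begin{lemma}\label{stokes}
Let $N(h)$ be oriented, let $\chi\in C_c^\infty(N)$, and let $\beta$ be an
equivariant form on $N(h)$. If $f_\lambda$ has no zero on
$\supp\beta\cap\supp d\chi$, then, after pairing with a test function of $Y$,
\[
\int_{N(h)}\chi\,e^{i\kappa D\lambda(Y)}D\beta(Y)=O(\kappa^{-\infty})
\qquad(\kappa\to+\infty).
\]
The estimate is uniform in compact families of such forms $\lambda$.
\end{lemma}

\begin{proof}
By Stokes' theorem the integral equals
$-\int e^{i\kappa\br{f_\lambda,Y}}\,d\chi\,e^{i\kappa d\lambda}\beta(Y)$.
The factor $e^{i\kappa d\lambda}$ is polynomial in $\kappa$, and by \eqref{fixed}
each integration by parts in $Y$ gains a factor $\kappa^{-1}$.
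\end{proof}

\section{Equivariant characteristic forms}\label{s3}

Let $\U$ be an equivariant complex vector bundle on $N$ with connection $\nabla$.
Its equivariant curvature is $R=\nabla^2+\mathcal L_Y-\nabla_{Y_N}$, and
$\Ch_h(\U,Y)=\tr(he^R)$ on $N(h)$. Over $N(h)$ write $\U=\U(h)\oplus\U'$ and
$R=R_0\oplus R_1$, and set
\[
\Td(\U(h),Y)=\det\frac{R_0}{e^{R_0}-1},\qquad
D^\C_h(\U',Y)=\det(1-he^{R_1}),\qquad
j_h(\U)=\frac{D_h^\C(\U',Y)}{\Td(\U(h),Y)}.
\]
The form $j_h(\U)$ is invertible for small $Y$. Its class is independent of the
connection and multiplicative in direct sums. For a real bundle, $\hat A^2$ and
$D_h$ are $\Td$ and $D_h^\C$ of the complexification.

Let $\sigma:\W^+\to\W^-$ be an equivariant morphism on $N$, invertible outside a
closed invariant set $\Sigma$. Given connections on $\W^\pm$ which correspond under
$\sigma$ outside $\Sigma$, put
\[
\Ch(\sigma,h)=\Ch_h(\W^+)-\Ch_h(\W^-).
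\]
This form is supported in $\Sigma$. Such connections exist whenever $\Sigma$ is a
neighbourhood of the set $\supp\sigma$ where $\sigma$ is not invertible. By the
usual transgression, changing the connections, or deforming $\sigma$ with
$\supp\sigma$ in the interior of $\Sigma$, adds a term $D\beta$ with
$\supp\beta\subset\Sigma$. The class obtained is the Chern character with support
used in \cite{PV1,F}. (If $\sigma$ is unitary and parallel outside $\Sigma$, the
correction term in the representative used there vanishes.)

We need two classical facts \cite{MQ,PV1}. First, for the graded tensor product of
morphisms, $\Ch(\sigma_1\odot\sigma_2,h)=\Ch(\sigma_1,h)\Ch(\sigma_2,h)$ in
cohomology with supports in any neighbourhood of $\supp\sigma_1\cap\supp\sigma_2$.
Second, let $\Bott(\U):\bigwedge^{even}\U\to\bigwedge^{odd}\U$ be Clifford
multiplication, as a morphism on the total space of a Hermitian bundle $\U$. With
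the complex orientation of the fibres, one has in cohomology
\begin{equation}\label{thom}
\int_{\U(h)/N(h)}\Ch(\Bott(\U),h)=(2\pi i)^{\rank_\C\U(h)}\,j_h(\U).
\end{equation}
This is the Riemann--Roch relation for $\Bott(\U(h))$, multiplied by
$\Str_{\bigwedge\U'}(he^{R_1})=D_h^\C(\U',Y)$.

\section{The index on a vector space}\label{s4}

Let $V=\R^n$ be an orthogonal representation of $H$, and let $F=F^+\oplus F^-$ be a
sum of two finite-dimensional unitary representations. The group acts on
$L^2(V,F)$ by $(\rho(g)u)(x)=g\,u(g^{-1}x)$. On $T^*V$ we have
$\br{f_\theta,X}=-\br{\xi,Xx}$. Let $S^m$ be the space of symbols satisfying
$|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\br{\xi}^{m-|\beta|}$,
where $\br\xi=(1+|\xi|^2)^{1/2}$. We use the quantization
$\Op(b)=b(x,-i\hbar\partial)$, with derivatives on the right, which is
$H$-equivariant. For its calculus see \cite[Chapters 7--9]{DS}. We say that a symbol
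or operator is \emph{carried} by a closed set if it has an asymptotic expansion in
powers of $\hbar$ whose terms are all supported in that set.

Let $a\in S^0$ be a classical equivariant symbol with values in $\Hom(F^+,F^-)$,
independent of $\xi$ for large $|x|$. Let $\Sigma\subset T^*V$ be closed and
invariant, with bounded projection to $V$. We assume:
\begin{itemize}
\item[(i)] some equivariant $a'\in S^0$ is inverse to $a$ outside $\Sigma$;
\item[(ii)] $|f_\theta|\ge c\br\xi-C$ on $\Sigma$, for some constants $c,C>0$.
\end{itemize}
Then $a$ is transversally elliptic. Up to an invariant compact operator, $A=\Op(a)$
is a bundle isomorphism outside a compact set, as in Atiyah's definition of the
index on an open manifold. So $\ind^H(a)$ is the sum of the irreducible characters
of $H$, each weighted by the Fredholm index of $A$ on its multiplicity space.

Fix $\chi\in C_c^\infty(T^*V)$ equal to $1$ on a ball so large that
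$|f_\theta|\ge c\br\xi/2$ on $\Sigma\cap\supp(1-\chi)$, and put
$\hat\chi=\Op(\chi)$. Fix $h\in H$, and write $V=V_0\oplus V_1$ with $V_0=V(h)$,
$V_1=V_0^\perp$ and $n_0=\dim V_0$.

\begin{theorem}\label{linear}
For $Y$ near $0$ in $\h(h)$,
\[
(2\pi i)^{n_0}\,j_h(V_\C)\,\ind^H(a)(he^Y)
=\lim_{\kappa\to+\infty}\int_{T^*V_0}\chi\,e^{i\kappa D\theta(Y)}\Ch(a,h)(Y).
\]
\end{theorem}

Here $j_h(V_\C)=\det_{V_0}\big((e^Y-1)/Y\big)\det_{V_1}(1-he^Y)$. We write $Y_F$ for
the action of $Y$ on $F$, and $P_0$ for the projection onto $F^-$.

\subsection{The index as a trace}

\begin{lemma}\label{idem}
There is an invariant idempotent $P\in\Op(S^0)$, with $P-P_0$ carried by $\Sigma$,
such that
\begin{equation}\label{trace}
\ind^H(a)(g)=\lim_{\hbar\to0}\Tr\big(\rho(g)\hat\chi(P-P_0)\big)
\end{equation}
as generalized functions on $H$. If $p$ is its leading symbol, $\Ch(a,h)$ is
represented by
\begin{equation}\label{chern}
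\tr\big(h\,p\,e^{p(Y_F+dp\wedge dp)p}\big)-\tr\big(hP_0e^{Y_F}\big).
\end{equation}
\end{lemma}

\begin{proof}
The operator $R=\Op(a'a)-\Op(a')A$ lies in $\hbar\Op(S^{-1})$. Its symbol vanishes for
large $|x|$, where composition is the pointwise product. Take an invariant asymptotic
sum $A'\sim\sum_jR^j\Op(a')$ whose symbol is $a'$ for large $|x|$. Then $R_+=1-A'A$
and $R_-=1-AA'$ are carried by $\Sigma$, and their symbols vanish for large $|x|$.
We use the standard idempotent (see \cite{CM}):
\[
I=\begin{pmatrix}R_+\\A\end{pmatrix},\qquad
I'=\begin{pmatrix}R_+&(1+R_+)A'\end{pmatrix},\qquad I'I=1,\qquad P=II'.
\]
Thus
\[
P-P_0=\begin{pmatrix}R_+^2&R_+(1+R_+)A'\\R_-A&-R_-^2\end{pmatrix}.
\]
The leading symbol of $I$ identifies $F^+$ with the image of $p$, and equals $a$
outside $\Sigma$. The connections $p\circ d$ on this image and $d$ on $F^-$ give
\eqref{chern}.

Let $\Omega=-\sum d\rho(X_l)^2$, for an orthonormal basis $(X_l)$ of $\h$. The
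differential operator $\hbar^2\Omega$ has leading symbol $|f_\theta|^2$. It is
therefore elliptic on $\Sigma\cap\supp(1-\chi)$, which carries
$(1-\hat\chi)(P-P_0)$. Division of symbols gives, for an integer $m>n/2$,
\[
(1-\hat\chi)(P-P_0)=(\hbar^2\Omega)^m\Op(b)+\hbar^{2m}\Op(b'),
\]
with $b,b'$ bounded in $S^{-2m}$ and zero for large $|x|$. The trace norms of
$\Op(b)$ and $\Op(b')$ are $O(\hbar^{-n})$. For $\phi\in C^\infty(H)$ the operator
$\rho(\phi)\Omega^m$ is bounded, so $\rho(\phi)(1-\hat\chi)(P-P_0)$ tends to $0$ in
trace norm. In particular $\rho(\phi)(P-P_0)$ is of trace class. On each multiplicity
space, $\Tr R_+^2-\Tr R_-^2$ is the Fredholm index of $A$
\cite[Proposition 19.1.14]{Hor}. Hence
$\Tr(\rho(\phi)(P-P_0))=\br{\ind^H(a),\phi}$, and \eqref{trace} follows.
\end{proof}

\subsection{A family of Clifford algebras}

For $y\in\End(V_\C)$ commuting with $h$, let $C_y$ be the Clifford algebra with odd
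generators $\psi^1,\dots,\psi^n,\eta_1,\dots,\eta_n$ and relations
\[
\psi^j\eta_l+\eta_l\psi^j=y^j_l,
\]
the other anticommutators being zero. Order each monomial with the $\psi$'s on the
left, and read $\psi^j$ as $dx^j$ and $\eta_j$ as $d\xi_j$. This identifies $C_y$
with the space of constant forms on $T^*V$, and $h$ acts by automorphisms. The
product is polynomial in $y$, and at $y=0$ it is the exterior product.

\begin{lemma}\label{cliff}
There are linear forms $T_y$ on $C_y$, polynomial in $y$, such that:
\begin{itemize}
\item[(a)] $T_y(cc')=(-1)^{|c||c'|}\,T_y\big((h^{-1}\cdot c')\,c\big)$;
\item[(b)] $T_y\big(\exp(z\sum\psi^j\eta_j)\big)
=\det_{V_0}\big((e^{zy}-1)/y\big)\det_{V_1}(1-h^{-1}e^{zy})$ for $z\in\C$;
\item[(c)] $T_0(c)$ is $\det_{V_1}(1-h)$ times the coefficient of the symplectic
volume form in $c|_{T^*V_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a basis $(e_j)$ adapted to $V_0\oplus V_1$. The algebra $C_y$ acts on
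$\bigwedge V_\C^*$ by $\psi^j=e^j\wedge$ and $\eta_j=\iota(ye_j)$. For ordered
monomials $c_0$ and $c_1$ in the generators belonging to $V_0$ and $V_1$, define
\[
T_y(c_0c_1)=[c_0]\,\Str_{\bigwedge V_1^*}(hc_1),
\]
where $[c_0]$ is the coefficient of $\psi^1\cdots\psi^{n_0}\eta_{n_0}\cdots\eta_1$.
On $\bigwedge V_0^*$ this top monomial has supertrace $\det_{V_0}(-y)$, and shorter
ones have supertrace zero. Hence
\[
\det\nolimits_{V_0}(-y)\,T_y(c)=\Str_{\bigwedge V^*}(hc).
\]
The right side satisfies (a). It takes the value $\det(1-h^{-1}e^{zy})$ on the
exponential in (b), because $\sum\psi^j\eta_j$ is the derivation extending the
transpose of $y$. This proves (a) and (b) for invertible $y$, and so for all $y$ by
continuity. At $y=0$ the $\eta_j$ act by zero and the $\psi^j$ raise the degree.
Only $c_1=1$ then contributes, which proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{linear}}

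\paragraph{The transgression.}
Take $y=i\hbar Y$, and consider operators on the Schwartz space of $V$ with
coefficients in $\End(F)\otimes C_y$. The parity is that of $C_y$. Put
\[
Q=\sum_j\Big(\psi^j\partial_j+\frac1{i\hbar}\eta_jx^j\Big),\qquad
S=\frac i\hbar\sum_j\psi^j\eta_j,\qquad L=d\rho(Y)+S.
\]
In the module $\bigwedge V_\C^*$, the operator $Q$ is the Cartan differential
$d-\iota(Y_V)$. We have $[\partial_j,\Op(b)]=\Op(\partial_{x^j}b)$,
$[x^j,\Op(b)]=i\hbar\Op(\partial_{\xi_j}b)$ and
$d\rho(Y)=Y_F-\sum(Yx)^j\partial_j$. Therefore, for $\End(F)$-valued symbols $b$,
\[
[Q,\Op(b)]=\Op(db),\qquad Q^2=\sum(Yx)^j\partial_j-S=Y_F-L.
\]
So $L$ commutes with $Q$. It also commutes with the invariant operators $P$ and
$\hat\chi$. Set
\[
B=PQP,\qquad K=P\big(Y_F+[Q,P]^2\big)P,\qquad G_t=e^{tL}Pe^{(1-t)K}\quad(0\le t\le1),
\]
where $e^{tL}=\rho(e^{tY})e^{tS}$. The operator $K$ has order $0$, and its leading
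symbol is the curvature $p(Y_F+dp\wedge dp)p$ in \eqref{chern}. By Beals' theorem and
Cauchy's formula \cite[Chapter 8]{DS}, $e^{(1-t)K}$ has a symbol which is bounded with
all its derivatives, including those in $t$ and $Y$. Its expansion is determined
locally by that of $K$, and begins with the exponential of the leading symbol.

From $P^2=P$ we get $B^2=PQ^2P+P[Q,P]^2P=K-LP$. Hence $B$, $K$ and $L$ commute, and
\[
\partial_tG_t=-B^2G_t.
\]
Define $B_0$ and $G_t^0$ in the same way from $P_0$. For an operator $G$ with
Schwartz-class kernel and $c\in C_y$, put
$\tau(G\otimes c)=(2\pi\hbar)^{n_0}\Tr(\rho(h)G)\,T_y(c)$. We study the function
\[
\Phi(t,Y)=\tau\big(\hat\chi(G_t-G_t^0)\big).
\]
Since $he^Y$ is orthogonal, Lemma \ref{cliff}(b) gives
$T_y(e^S)=(i/\hbar)^{n_0}j_h(V_\C)$. Thus, by \eqref{trace},
\begin{equation}\label{one}
\lim_{\hbar\to0}\Phi(1,Y)=(2\pi i)^{n_0}j_h(V_\C)\ind^H(a)(he^Y).
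\end{equation}
The operator $B$ is odd and $h$-invariant. By Lemma \ref{cliff}(a) and the cyclicity
of the trace,
$\tau(\hat\chi B^2G_t)=\tau(\hat\chi BG_tB)=-\tau(B\hat\chi BG_t)$. Therefore
\begin{equation}\label{deriv}
\partial_t\Phi=\tfrac12\,\tau\big([B,\hat\chi]BG_t-[B_0,\hat\chi]B_0G_t^0\big).
\end{equation}

\paragraph{The traces as oscillatory integrals.}
Both $\Phi$ and $\hbar^2\partial_t\Phi$ have the form $\tau(e^{tL}\Op(r))$. Because
of the factor $\hat\chi$, the symbol $r$ has an expansion in powers of $\hbar$ in the
Schwartz space of $T^*V$, uniformly in $t$ and with all derivatives in $Y$. Put
$g=he^{tY}$. Integrating the kernel over the diagonal gives
\[
\tau(e^{tL}\Op(r))=(2\pi\hbar)^{n_0-n}\int_{T^*V}e^{i\br{\xi,(1-g)x}/\hbar}\,
T_y\big(e^{tS}\tr(gr)\big)\,dx\,d\xi .
\]
For small $Y$, the map $1-g$ is invertible on $V_1$, so the phase is a non-degenerate
quadratic form on $T^*V_1$. Apply stationary phase in these variables, and put
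$\kappa=t/\hbar$. We obtain
\begin{equation}\label{osc}
\tau(e^{tL}\Op(r))=\int_{T^*V_0}e^{i\kappa\varphi_t}\,T_y(e^{tS}w)\,dx\,d\xi,
\qquad \varphi_t=\frac{\br{\xi,(1-e^{tY})x}}t .
\end{equation}
Here $w=\tr(gr)/\det_{V_1}(1-g)+O(\hbar)$ is a $C_y$-valued Schwartz function on
$T^*V_0$. It has an expansion of the same kind as $r$, and is carried by any set that
carries $r$. Taylor's formula gives
\begin{equation}\label{phase}
\varphi_t=\br{f_\theta,Y}+O(t|x||\xi|),\qquad
\partial_Y\varphi_t=f_\theta|_{\h(h)}+O(|Y||x||\xi|).
\end{equation}
The substitution $\eta_j\mapsto\kappa\eta_j$ is an isomorphism $C_{itY}\to C_y$. It
sends $\exp(i\sum\psi^j\eta_j)$, which is a smooth function of $tY$, to $e^{tS}$.
So for $\kappa\ge1$, with all derivatives in $Y$,
\begin{equation}\label{exp}
e^{tS}=e^{i\kappa d\theta}+O(t\kappa^n)=O(\kappa^n).
\end{equation}

\paragraph{The limit.}
Let $\kappa_0=\hbar^{-1/(n+3)}$ and $t_0=\hbar\kappa_0$. In \eqref{deriv} the
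commutators are carried by $\supp d\chi$, and the two terms have the same expansion
outside $\Sigma$. The corresponding $w$ is thus carried by the compact set
$\Sigma\cap\supp d\chi\cap T^*V_0$. On this set $f_\theta\ne0$, so by \eqref{fixed} and
\eqref{phase}, $\partial_Y\varphi_t$ is bounded away from zero for small $Y$. Pair
\eqref{osc} with a test function and integrate by parts in $Y$. Each step gains
$\kappa^{-1}$, so $\partial_t\Phi=O(\hbar^\infty)$ uniformly for $t_0\le t\le1$. Hence
$\Phi(t_0,Y)$ also has the limit \eqref{one}.

For $\Phi$ itself, $r=\chi\big(pe^{(1-t)p(Y_F+dp\wedge dp)p}-P_0e^{(1-t)Y_F}\big)+O(\hbar)$.
Insert this in \eqref{osc} at $t=t_0$, and use \eqref{phase}, \eqref{exp},
\eqref{chern} and Lemma \ref{cliff}(c). The two factors $\det_{V_1}(1-h)$ cancel,
leaving
\[
\Phi(t_0,Y)=\int_{T^*V_0}\chi\,e^{i\kappa_0D\theta(Y)}\Ch(a,h)(Y)+O(t_0\kappa_0^{n+1}).
\]
Since $t_0\kappa_0^{n+1}=\kappa_0^{-1}\to0$, the theorem follows. \qed

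\section{Index formulas}

\subsection{The general formula}\label{s51}

Let $\W^\pm$ be equivariant bundles on $M$. Let $\sigma_E:s^*\W^+\to s^*\W^-$ be an
equivariant morphism, invertible outside a compact subset of $E^*$, and let $\sigma$
be its pull-back to $T^*M$. By \eqref{trans}, $\sigma$ is transversally elliptic.

By the Mostow--Palais theorem, $M$ embeds equivariantly in an orthogonal
representation $V$. Identify a tubular neighbourhood with the normal bundle $\nu$. A
connection on $\nu$ identifies $T^*\nu$ with the total space of
\[
E^0\oplus E^*\oplus\nu_\C\longrightarrow M.
\]
We write its points as $(\zeta,e,v+iw)$, where $v\in\nu$ is the base point and
$\xi=(\zeta,e,w)$ is the covector. Put $b(e,v,w)=\sigma_E(e)\odot\Bott(\nu_\C)(v+iw)$.
The invariance of the analytic index under open and closed embeddings
(\cite[Theorems 3.7 and 4.3]{AT}; see also \cite[Section 5.4]{PV3}) states that
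\emph{the class of $b$, extended from $\nu$ to $V$, has the same index as $\sigma$.}

\begin{theorem}\label{general}
For every $h\in H$ and for $Y$ near $0$ in $\h(h)$,
\[
\ind^H(\sigma)(he^Y)=\int_{M(h)}(2\pi i)^{-\rank E(h)}\,
\frac{\hat A^2(M(h),Y)}{D_h(\N,Y)}\,\J(E(h),Y)\,s_*\Ch(\sigma_E,h)(Y).
\]
\end{theorem}

\begin{proof}
We first bring $b$ into the form required in Section \ref{s4}. On $T^*\nu$ write
$\theta=\theta_0+\theta'$, with $\theta_0$ pulled back from $E^0$. Then
$|f_{\theta'}|\le C(|e|+|w|)$ for $|v|\le1$. Let
\[
\Sigma=\{|v|\le2\varepsilon,\ |e|+|w|\le2\varepsilon\br\xi\}.
\]
On $\Sigma$ we have $|\zeta|\ge(1-2\varepsilon)\br\xi-1$. So for small $\varepsilon$,
\eqref{trans} gives constants $c',C'>0$ with
\begin{equation}\label{proper}
|f_{\theta_0+u\theta'}|\ge c'\br\xi-C'\quad\text{on }\Sigma,\qquad0\le u\le1.
\end{equation}
After a dilation of $E^*$, which changes neither side of the theorem, we may assume
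$\supp\sigma_E\subset\{|e|\le\varepsilon\}$. Choose $\gamma_0\in C_c^\infty(\nu)$ equal
to $1$ on $M$, and put
\[
a=b(\gamma e,v,\gamma w),\qquad\gamma=\gamma_0(v)/\br\xi .
\]
Replacing $\gamma$ by $(1-u)\gamma+u$ deforms $a$ to $b$ through morphisms supported in
$\{v=w=0,\ |e|\le\varepsilon\br\xi\}$, which lies in the interior of $\Sigma$. As a
smooth function of $v$ and $\xi/\br\xi$, $a$ is a classical symbol of order $0$.
Cutting off $a^{-1}$ in these variables gives an $a'$ as in (i).

Outside a compact subset of $\nu$, $a$ is invertible and independent of $\xi$, so it
extends to $V$ in the usual way. Add an identity morphism to make its target a trivial
bundle $F^-$. Use $a$ to glue its source to $F^-$ outside that compact set. Then
trivialize the source over $V$ by radial parallel transport, for a connection which is
the trivial one near infinity. For large $|x|$ the resulting symbol depends only on
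$x/|x|$. It satisfies (i) and (ii), and $\ind^H(a)=\ind^H(\sigma)$.

Now apply Theorem \ref{linear}. By Section \ref{s3},
\[
\Ch(a,h)=\omega+D\beta,\qquad\omega=\Ch(\sigma_E,h)\Ch(\Bott(\nu_\C),h),
\]
with $\omega$ and $\beta$ supported in $\Sigma$, and $\omega$ pulled back from a
compactly supported form in the variables $(e,v,w)$. By Lemma \ref{stokes}, $D\beta$
does not contribute to the limit. The same lemma and \eqref{proper} allow us to replace
$\theta$ by $\theta_0$, because
\[
\partial_u\big(e^{i\kappa D(\theta_0+u\theta')}\omega\big)
=i\kappa\,e^{i\kappa D(\theta_0+u\theta')}D(\theta'\omega).
\]
The substitution $\zeta\mapsto\zeta/\kappa$ now removes $\kappa$ from the exponential
and fixes $\omega$. It turns $\chi$ into a function that tends to $1$ on $\supp\omega$,
as $\chi=1$ on a large ball. By the rapid decrease noted in Section \ref{s2}, and then
by \eqref{J}, \eqref{orient} and \eqref{thom},
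\begin{align*}
(2\pi i)^{n_0}j_h(V_\C)&\ind^H(\sigma)(he^Y)=\int_{T^*\nu(h)}e^{iD\theta_0(Y)}\omega(Y)\\
&=\int_{M(h)}(2\pi i)^{\rank E^0(h)+\rank\nu(h)}\,j_h(\nu_\C)\,\J(E(h),Y)\,
s_*\Ch(\sigma_E,h)(Y).
\end{align*}
Finally, $M\times V=TM\oplus\nu$. Hence $n_0=\rank E(h)+\rank E^0(h)+\rank\nu(h)$, and
$j_h(\nu_\C)/j_h(V_\C)$ is cohomologous to
$j_h(TM_\C)^{-1}=\hat A^2(M(h),Y)/D_h(\N,Y)$.
\end{proof}

\subsection{Almost-CR structures}\label{s52}

In \eqref{CR}, $E$ is regarded as a complex bundle through its projection onto
$E_{0,1}$. If $(\alpha_1,\dots,\alpha_k)$ is an oriented local frame of $E^0(h)$, then
$M(h)$ is oriented by the complex orientation of $E(h)$ followed by
$\alpha_k\wedge\dots\wedge\alpha_1$. This is the rule \eqref{orient} when $E^*(h)$ is
oriented as $E^{0,1}(h)$. If one prefers the orientation and curvature of $E_{1,0}$, the
same formula is written with $-2\pi i$, $\det(R_0/(1-e^{-R_0}))$ and
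$\det(1-h^{-1}e^{-R_1})$ in place of $2\pi i$, $\Td$ and $D_h^\C$.

\begin{proof}[Proof of \eqref{CR}]
The projection $E^*\to E^{0,1}$ is an isomorphism of real bundles, and it identifies
$\sigma_E$ with $\Bott(E^{0,1})$ up to a constant factor. The Hermitian metric gives
$E^{0,1}\cong E_{1,0}$. So by \eqref{thom}, in cohomology,
\[
s_*\Ch(\sigma_E\otimes\Id_\V,h)=(2\pi i)^{\rank E(h)/2}\,j_h(E_{1,0})\Ch_h(\V).
\]
Since $TM_\C\cong E_{1,0}\oplus E_{0,1}\oplus E^0_\C$, we also have
\[
\frac{j_h(E_{1,0})}{j_h(TM_\C)}=\frac1{j_h(E_{0,1})\,j_h(E^0_\C)}
=\frac{\Td(E(h),Y)}{D_h^\C(\N_E,Y)}\,\frac{\hat A^2(E^0(h),Y)}{D_h(\N_0,Y)}.
\]
Theorem \ref{general}, applied to $\sigma_E\otimes\Id_\V$, is therefore \eqref{CR}.
\end{proof}

\section{Examples}

\subsection{The extreme cases}

If $E=TM$, then $\J=1$, and \eqref{CR} is the delocalized equivariant Riemann--Roch
formula. If $E=0$ and $M$ is homogeneous, \eqref{CR} gives the character of the induced
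representation $L^2(M,\V)$. Neither formula was used in the proof.

\subsection{Odd spheres}

As a check on the constants, let $U(1)$ act by scalars on $S^{2m+1}\subset\C^{m+1}$, with
its standard CR structure. Let $\alpha$ be the contact form with $\alpha(X_M)=X$ for
$X\in\R$. Then $\J(E,X)=(2\pi)^{-1}\alpha\int_\R e^{il(d\alpha-X)}\,dl$, and $i\,d\alpha$
is the pull-back of the curvature of $\mathcal O(1)\to\C P^m$. At $h=1$ the two sides of
\eqref{CR} are
\[
\sum_{l\in\Z}\binom{l+m}{m}e^{-ilX}\qquad\text{and}\qquad
\int_\R\binom{l+m}{m}e^{-ilX}\,dl,
\]
where the binomial coefficient is read as a polynomial in $l$. They agree for
$|X|<2\pi$ by Poisson summation.

\end{document}
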